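# A contraction proof of Rosenberg's existence theorem on the noncommutative torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg proved that $\Delta u=\mu e^u-a$ has a smooth self-adjoint solution on the noncommutative two-torus whenever $\mu>0$ and $a$ is smooth, positive and invertible. His proof uses a noncommutative maximum principle and the Leray–Schauder theorem. We give a short, self-contained proof in which an explicit iteration converges geometrically to the solution. The same iteration shows that the solution is unique, and that for self-adjoint $a$ it exists exactly when $a$ has positive trace.

## 1. Introduction

### Setting

Let $\theta\in\mathbb R$, and let $A$ be the universal $C^*$-algebra generated by unitaries $U,V$ with $UV=e^{2\pi i\theta}VU$. Scalars are identified with multiples of $1$. For $k\in\mathbb Z^2$ put $W_k=U^{k_1}V^{k_2}$. We use only the basic structure of $A$ (see [6]):

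- $W_kW_l$ is a scalar of modulus one times $W_{k+l}$.
- $\mathbb R^2$ acts strongly continuously on $A$ by $*$-automorphisms, with $\alpha_y(W_k)=e^{2\pi i k\cdot y}W_k$.
- $A$ has a faithful tracial state $\tau$ with $\tau(W_k)=0$ for $k\ne0$.

Let $L^2$ be the completion of $A$ in the norm $\|x\|_2=\tau(x^*x)^{1/2}$. The $W_k$ form an orthonormal basis of $L^2$, so $x\in A$ is determined by its Fourier coefficients $\hat x(k)=\tau(W_k^*x)$, and

$$
\Big(\sum_k|\hat x(k)|^2\Big)^{1/2}=\|x\|_2\le\|x\|\le\sum_k|\hat x(k)|. \tag{1}
$$

The smooth algebra $A^\infty$ consists of the elements with rapidly decreasing Fourier coefficients. The Laplacian acts on it by $\widehat{\Delta x}(k)=-4\pi^2|k|^2\hat x(k)$.

The principal nonlinear existence theorem of Rosenberg's paper [7] is the following. It is stated there for irrational $\theta$.

**Theorem 1** ([7, Theorem 4.4]). *Let $\mu>0$, and let $a\in A^\infty$ be positive and invertible. Then there is a self-adjoint $u\in A^\infty$ with*

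$$
\Delta u=\mu e^u-a. \tag{2}
$$

### Previous work

The only complete proof I know is Rosenberg's. It has four parts:

1. Equation (2) is joined to a linear equation by a homotopy.
2. A maximum principle, formulated with states, bounds all solutions along the homotopy.
3. The resolvent of $\Delta$ is shown to be compact, and the Leray–Schauder theorem gives a solution.
4. Smoothness follows by a bootstrap through weighted $\ell^1$-algebras. This step invokes the noncommutative Wiener theorem of Gröchenig and Leinert [1].

Rosenberg also sketches a variational proof, which uses the maximum principle, a truncation of the nonlinearity, and weak compactness. He proves uniqueness when $a$ is a scalar [7, Theorem 4.3].

Later work treats other nonlinear equations. Zaev [10] obtains weak solutions of quasilinear equations by Galerkin approximation and monotonicity. McDonald [5] and Yang and Yang [9] study evolution equations.

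### What is new

Section 2 replaces parts 1–3 by a contraction estimate and a geometric series. It uses no degree theory, compactness, homotopy, truncation or weak solutions. Wiener's theorem is not used either. The tools are functional calculus, the Fourier transform of a Gaussian, and the Cauchy–Schwarz inequality. No result of [7] is assumed.

Section 3, which is not needed for Theorem 1, obtains a sharp statement from the same iteration. For $\theta=0$ it is classical [2]. To my knowledge it is new in the noncommutative case.

**Theorem 2.** *Let $\mu>0$ and $a=a^*\in A^\infty$. Equation (2) has a self-adjoint solution in $A^\infty$ if and only if $\tau(a)>0$. This solution is unique.*

The iteration is that of the classical method of upper and lower solutions [2, 8]. The classical convergence proof uses order and does not carry over, because the function $g$ below is not operator monotone. We instead use order only to compare with *scalars*, for which ordinary monotonicity suffices, and we prove convergence in $L^2$.

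The individual estimates have known sources. Inequality (7) is the tracial form of a standard Hilbert–Schmidt inequality (see [3]). The second estimate in (6) and the idea of bootstrapping through weighted $\ell^1$-algebras are from [7]. All of them are proved below.

## 2. Proof of Theorem 1

If $\Delta v=e^v-a$, then $v-\log\mu$ solves (2). So assume $\mu=1$. Choose scalars $0<m\le M$ with $m\le a\le M$, and write (2) as

$$
(1-\Delta/M)\,u=g(u)+a/M,\qquad\text{where } g(t)=t-e^t/M. \tag{3}
$$

On the interval $I=[\log m,\log M]$ we have

$$
0\le g'\le q:=1-m/M<1. \tag{4}
$$

**Step 1. The inverse of $1-\Delta/M$ is an average.** For $x\in A$ define

$$
Px=\int_0^\infty\!\!\int_{\mathbb R^2}\alpha_{y\sqrt{4\pi t/M}}(x)\;e^{-\pi|y|^2}e^{-t}\,dy\,dt .
$$

This is an average of $*$-automorphisms against a probability measure. So $P$ fixes scalars and preserves self-adjointness and order. Evaluating the Gaussian integral gives

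$$
\widehat{Px}(k)=p_k\,\hat x(k),\qquad
p_k=\int_0^\infty e^{-4\pi^2|k|^2t/M}e^{-t}\,dt=\frac1{1+4\pi^2|k|^2/M}. \tag{5}
$$

Thus $P$ inverts $1-\Delta/M$ on $A^\infty$. Since $0<p_k\le1$ and $C:=(\sum_kp_k^2)^{1/2}<\infty$, (1) and Cauchy–Schwarz give

$$
\|Px\|_2\le\|x\|_2,\qquad \|Px\|\le\sum_k|\widehat{Px}(k)|\le C\|x\|_2. \tag{6}
$$

By (3), we need a smooth self-adjoint fixed point of the norm-continuous map

$$
Tu=P\big(g(u)+a/M\big).
$$

**Step 2. An invariant set.** Let $K=\{u=u^*\in A:\ \log m\le u\le\log M\}$. If $u\in K$, its spectrum lies in $I$, where $g$ is increasing. Hence

$$
\log m=g(\log m)+m/M\ \le\ g(u)+a/M\ \le\ g(\log M)+1=\log M .
$$

Applying $P$ shows that $Tu\in K$.

**Step 3. Contraction.** Let $u,v\in K$. On $L^2$, let $L$ be left multiplication by $u$ and $R$ right multiplication by $v$. Since $\tau$ is a trace, these are commuting bounded self-adjoint operators, and their spectra lie in $I$. In the commutative unital $C^*$-algebra that they generate, they are $I$-valued functions. So (4) gives

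$$
(g(L)-g(R))^2\le q^2(L-R)^2 .
$$

Evaluate both quadratic forms at the vector $1\in L^2$. Since $g(L)1=g(u)$ and $g(R)1=g(v)$, we get

$$
\|g(u)-g(v)\|_2\le q\|u-v\|_2. \tag{7}
$$

Now $Tu-Tv=P(g(u)-g(v))$, so (6) yields

$$
\|Tu-Tv\|_2\le q\|u-v\|_2,\qquad \|Tu-Tv\|\le Cq\|u-v\|_2. \tag{8}
$$

Put $u_0=\log M$ and $u_{n+1}=Tu_n$. All $u_n$ lie in $K$ by Step 2, so (8) gives

$$
\|u_{n+1}-u_n\|\le Cq^n\|u_1-u_0\|_2\qquad(n\ge1).
$$

Therefore $u_n$ converges in $A$ to some $u\in K$, and $Tu=u$.

**Step 4. Smoothness.** For $s\ge0$, let $B_s$ be the Banach space of those $x\in A$ for which the norm $\sum_k(1+|k|)^s|\hat x(k)|$ is finite. It embeds continuously in $A$ by (1). It is a Banach algebra, because $W_kW_l$ is a unimodular multiple of $W_{k+l}$ and

$$
1+|k+l|\le(1+|k|)(1+|l|).
$$

The exponential series therefore shows that $x\in B_s$ implies $g(x)+a/M\in B_s$. By (5), $P$ maps $B_s$ into $B_{s+2}$, and hence so does $T$.

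By (6), $u=Tu$ lies in $B_0$. By induction it lies in $\bigcap_jB_{2j}=A^\infty$. So $u$ is a smooth self-adjoint solution of (3). $\qquad\blacksquare$

## 3. Proof of Theorem 2

Again take $\mu=1$. The element $a$ cancels in $Tu-Tv$. So (8) holds on $K$ for any choice of $0<m\le M$, whether or not $m\le a\le M$.

**Necessity.** Since $\tau(\Delta u)=0$, a self-adjoint solution satisfies $\tau(a)=\tau(e^u)>0$.

**Uniqueness.** Given two self-adjoint solutions, choose $m$ and $M$ so that both lie in $K$. Both are fixed points of the corresponding map $T$, so they coincide by (8).

**Existence.** Suppose $\tau(a)>0$. Take $M=\|a\|$, and define $T$ and $u_n$ as before. The upper bound in Step 2 uses only $a\le M$, so $u_n\le\log M$ for all $n$.

It suffices to find $m\in(0,M]$ with $u_n\ge\log m$ for all $n$. The sequence then lies in $K$, and Steps 3 and 4 apply unchanged.

Each pair of iterates lies in $K$ for some $m>0$. So (8) shows that $\|u_{n+1}-u_n\|_2$ is nonincreasing, and

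$$
\|u_{n+1}-u_n\|_2\le\|u_1-u_0\|_2=\|P(a/M-1)\|_2\le2 .
$$

By (5), the recursion can be written

$$
4\pi^2|k|^2\,\hat u_{n+1}(k)=\hat f_n(k),\qquad f_n=M(u_n-u_{n+1})+a-e^{u_n}. \tag{9}
$$

Since $0\le e^{u_n}\le M$, we have $\|f_n\|_2\le4M$. Put $c_n=\tau(u_n)$. The equations (9) with $k\neq0$, together with (1) and Cauchy–Schwarz, give

$$
\|u_n-c_n\|\le D:=\frac M{\pi^2}\Big(\sum_{k\ne0}|k|^{-4}\Big)^{1/2} \tag{10}
$$

for $n\ge1$. This also holds for $n=0$, since $u_0$ is a scalar. The equation with $k=0$ reads

$$
c_{n+1}=c_n+\frac{\tau(a)-\tau(e^{u_n})}{M}.
$$

In particular, $c_{n+1}\ge c_n-1$ for every $n$.

Let $b=\log\tau(a)-D$. If $c_n\le b$, then $u_n\le\log\tau(a)$ by (10). In that case $\tau(e^{u_n})\le\tau(a)$, so $c_{n+1}\ge c_n$. Since $c_0=\log M\ge b$, induction gives $c_n\ge b-1$ for all $n$.

By (10) again, $u_n\ge b-1-D$. So $m=\tau(a)e^{-1-2D}$ has the required property. $\qquad\blacksquare$

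**Remark.** The failure of operator monotonicity mentioned in the introduction follows from Löwner's theorem [4]. If $g$ were operator monotone on an open interval, its analytic continuation would have nonnegative imaginary part on the upper half-plane. But $\operatorname{Im}g(x+i\pi/2)=\pi/2-e^x/M$ is negative for large $x$. This remark is not used in the proofs.
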